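# A random Dirichlet series is Gaussian up to an entire function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a random Dirichlet series with i.i.d. centred coefficients of finite variance can be coupled with an explicit Gaussian analytic function so that the difference is almost surely entire. We determine exactly when the Gaussian function can be taken to be the scaling limit found by Buraczewski, Dong, Iksanov and Marynych. Assuming only finite variance, we deduce an integral test refining their law of the iterated logarithm, a strong law and a central limit theorem for the real zeros, and Chung's law in the critical case. The last result answers a question of Zhang.

## 1. Introduction

Let $\eta,\eta_1,\eta_2,\dots$ be i.i.d. vectors in $\mathbb R^d$ with $\mathbb E\eta=0$ and $\mathbb E|\eta|^2<\infty$. Put $\Sigma=\mathbb E\eta\eta^\top$, written $\sigma^2$ when $d=1$. The series
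$$D_\alpha(z)=\sum_{n\ge2}\frac{(\log n)^\alpha}{n^{1/2+z}}\,\eta_n$$
is almost surely holomorphic for $\alpha\in\mathbb C$ and $\operatorname{Re}z>0$. Complex coefficients correspond to $d=2$. Let $B$ be a standard Brownian motion in $\mathbb R^d$. For real $\alpha>-1/2$ put
$$\beta=\alpha+\tfrac12,\qquad \mathcal I_\alpha(z)=\Sigma^{1/2}\int_0^\infty y^\alpha e^{-zy}\,dB(y).$$

### Known results

Buraczewski, Dong, Iksanov and Marynych [BDIM] proved that $s^\beta D_\alpha(s\,\cdot)\Rightarrow\mathcal I_\alpha$ as $s\downarrow0$, in the space of analytic functions on the half-plane. For $d=1$ they proved a law of the iterated logarithm (LIL), extending [AFM1]. Later work treated $\alpha=-1/2$ [IK1], sums over primes [DI] and general weights [IK2]. Gao and Xia obtained a functional LIL (see the accounts in [IK2, Z]).

The strongest approximation I know of is due to Zhang [Z, Theorem 1.3]. For $d=1$ and real $s\downarrow0$, he constructs couplings for which, almost surely,

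- $D_\alpha(s)-\mathcal I_\alpha(s)=o\big(s^{-\beta}\sqrt{\log\log(1/s)}\big)$ under finite variance;
- $D_\alpha(s)-\mathcal I_\alpha(s)=o(s^{\tau-\beta})$ for $\tau<\min(\epsilon/2,\beta)$, if $\mathbb E\eta^2(\log^+|\eta|)^{1+\epsilon}<\infty$.

Both bounds allow the error to grow like a power of $1/s$. In a related model with bounded coefficients, Saksman and Webb [SW] decomposed the logarithm of the random Euler product on the critical line into a Gaussian field and a smooth function.

### New results

We replace these error terms by an entire function. Define
$$\Sigma_\eta(y)=\mathbb E\big[\eta\eta^\top\mathbf 1_{\{|\eta|^2\le e^y\}}\big],\qquad G_\alpha(z)=\int_1^\infty y^\alpha e^{-zy}\,\Sigma_\eta(y)^{1/2}\,dB(y).$$

**Theorem 1.** There is a coupling of $(\eta_n)$ and $B$ such that, almost surely, $D_\alpha(z)-G_\alpha(z)$ extends to an entire function of $(\alpha,z)\in\mathbb C^2$.

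In particular, the error and each of its derivatives are bounded on bounded subsets of the half-plane, up to the critical line.

For fixed $\alpha>-1/2$, changing the lower limit in $G_\alpha$ to $0$ adds an entire function of $z$. After this change, $s^\beta G_\alpha(sz)$ has the law of $\int_0^\infty y^\alpha e^{-zy}\Sigma_\eta(y/s)^{1/2}dB(y)$. This tends to $\mathcal I_\alpha(z)$ in mean square, locally uniformly in $z$. So Theorem 1 contains the functional limit theorem of [BDIM].

The next theorem shows exactly how much of the law of $\eta$ survives modulo entire functions.

**Theorem 2.** (a) Let $D'$ be the series built from another centred, square-integrable vector $\eta'$. The following are equivalent.

1. $\int_1^\infty\|\Sigma_\eta(y)-\Sigma_{\eta'}(y)\|^2dy<\infty$.
2. In some coupling, $D-D'$ almost surely extends to an entire function on $\mathbb C^2$.
3. For some real $\alpha$ and some coupling, $D_\alpha-D'_\alpha$ continues analytically to a neighbourhood of $z=0$ with positive probability.

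(b) Let $\alpha>-1/2$. There is a coupling in which $D_\alpha-\mathcal I_\alpha$ is almost surely entire if and only if
$$\int_1^\infty\Big(\mathbb E|\eta|^2\mathbf 1_{\{|\eta|>x\}}\Big)^2\,\frac{dx}x<\infty.\tag{1}$$
If (1) fails, then in every coupling $z=0$ is almost surely a singular point of $D_\alpha-\mathcal I_\alpha$.

By Minkowski's inequality, (1) holds if $\mathbb E|\eta|^2(\log^+|\eta|)^{1/2}<\infty$. Thus, under a weaker hypothesis than in Zhang's second estimate, the same difference is entire.

For example, random signs and standard Gaussians $g_n$ can be coupled so that $\sum\pm n^{-w}-\sum g_nn^{-w}$ extends to an entire function. Yet in every coupling the series $\sum(\pm1-g_n)n^{-w}$ diverges for $\operatorname{Re}w\le0$.

For the applications, let $d=1$, $\sigma>0$ and $\sigma_\eta(y)=\Sigma_\eta(y)^{1/2}$. No further moment condition is imposed.

**Theorem 3.** Let $\alpha>-1/2$. For large $t$ put
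$$Y(t)=\frac{(2s)^\beta D_\alpha(s)}{\Gamma(2\beta)^{1/2}\,\sigma_\eta(1/s)},\qquad s=e^{-t}.$$

(a) For every nondecreasing $\psi\to\infty$, the probability that $Y(t)>\psi(t)$ for arbitrarily large $t$ is $0$ or $1$ according as $\int^\infty e^{-\psi(t)^2/2}dt$ converges or diverges.

(b) Statement (a) remains true with $\sigma$ in place of $\sigma_\eta(1/s)$ if and only if $\mathbb E\eta^2\mathbf 1_{\{|\eta|>x\}}=O(1/\log\log\log x)$.

(c) Let $N(t)$ be the number of zeros of $D_\alpha$ in $[e^{-t},1]$, and let $\lambda=\sqrt{1+2\alpha}/(2\pi)$. As $t\to\infty$,
$$\frac{N(t)}t\to\lambda\quad\text{a.s.},\qquad \frac{N(t)-\lambda t}{\sqrt t}\Rightarrow\mathcal N(0,v_\alpha),$$
where $v_\alpha>0$ depends only on $\alpha$.

The LIL of [BDIM] follows from (a) with $\psi^2=(2\pm\epsilon)\log t$. For comparison with (c), [AFM2] treats Gaussian coefficients with $\alpha=0$. It proves $\mathbb EN(t)\sim t/(2\pi)$ and the almost sure bounds $t^{1/2-\epsilon}\ll N(t)\ll t\log t$.

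**Theorem 4.** Let $F(s)$ be either $D_{-1/2}(s)$ or $\sum_n\eta_np_n^{-1/2-s}$, where $p_n$ is the $n$th prime. Then
$$\liminf_{s\downarrow0}\Big(\frac{\log\log\log(1/s)}{\log(1/s)}\Big)^{1/2}\sup_{s\le u\le1}|F(u)|=\frac{\pi\sigma}{\sqrt8}\quad\text{a.s.}$$

Zhang [Z, Corollary 1.3] proved this when $\mathbb E\eta^2(\log^+|\eta|)^{1+\epsilon}<\infty$ and asked whether that condition can be removed.

**Method.** We split $\eta$ into a bounded part and a remainder. The bounded part is converted into white noise by matching many polynomial moments on each unit interval and passing the error to the next interval. That white noise then smooths the remainder enough for a comparison in total variation.

Several ingredients are classical. Truncated variances appear in the work of Feller [F] and Major [M]. Lindeberg's method with Gaussian smoothing underlies Yurinskii's coupling. Passing the error forward is the idea of sigma-delta quantization. Theorem 2 is modelled on the Kakutani and Feldman–Hájek dichotomies.

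## 2. Tools

Constants $C$ may change from line to line and never depend on running indices.

A *path* is a càdlàg function $X:[1,\infty)\to\mathbb R^d$ with $X(1)=0$ and at most exponential growth. A measure $\nu$ or a density $h$ stands for the path $t\mapsto\nu((1,t])$ or $t\mapsto\int_1^th$. Put
$$f_{\alpha,z}(y)=y^\alpha e^{-zy},\qquad \widehat X(\alpha,z)=\int_1^\infty f_{\alpha,z}\,dX.$$
The integral is defined by integration by parts, for large $\operatorname{Re}z$.

Write $X\equiv Y$ if $\widehat X-\widehat Y$ extends to an entire function on $\mathbb C^2$. This holds, for instance, if $X-Y$ is eventually constant. For random paths, write $X\sim Y$ if they can be coupled so that $X\equiv Y$ almost surely. By the gluing lemma for couplings, $\sim$ is transitive. It is preserved by adding an independent path to both sides.

For a bounded, measurable, positive semidefinite matrix function $Q$, let $M_Q(t)=\int_1^tQ^{1/2}dB$. A *white noise* is a path distributed as $M_I$. Put
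$$X_\eta=\sum_{n\ge3}n^{-1/2}\eta_n\,\delta_{\log n}.$$
By the identity theorem, Theorem 1 is the statement $X_\eta\sim M_{\Sigma_\eta}$.

**Lemma 5.** Let $J_i$ be compact intervals with centres $c_i\ge i\ge1$ and half-lengths $\ell_i\le2c_i/3$. Let $m_i$ be positive integers with
$$\frac{m_i}{c_i}\log\frac{5c_i}{6\ell_i}\to\infty .$$
Let $\Lambda_i:C^1(J_i)\to\mathbb C^d$ be linear maps of norm $O(e^{Cc_i})$. Suppose that, for all large $i$, $\Lambda_i$ vanishes on polynomials of degree at most $m_i$. Then $\sum_i\Lambda_i(f_{\alpha,z})$ is entire on $\mathbb C^2$.

*Proof.* Each term is entire. Let $(\alpha,z)$ range over a compact set $K$, and write $f=f_{\alpha,z}$. On the disc $|w-c_i|\le5c_i/6$ we have $|f|+|f'|\le e^{C_Kc_i}$. Put $q_i=6\ell_i/(5c_i)\le4/5$. By Cauchy's estimates, the Taylor polynomial $P$ of $f$ at $c_i$ of degree $m_i$ satisfies
$$\|f-P\|_{C^1(J_i)}\le Ce^{C_Kc_i}q_i^{m_i}.$$
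Hence $|\Lambda_i(f)|=|\Lambda_i(f-P)|\le e^{-c_i}$ for large $i$, uniformly on $K$. ∎

We use the following theorem of Goldstein [G].

**Lemma 6.** Let $(U_j)$ and $(U'_j)$ be random sequences in a Polish space with $d_{TV}((U_j)_{j\ge J},(U'_j)_{j\ge J})\to0$ as $J\to\infty$. Then they can be coupled so that, almost surely, $U_j=U'_j$ for all large $j$.

Write $X^{>t}=X(t+\cdot)-X(t)$. Applying Lemma 6 to the increment processes on unit intervals gives
$$d_{TV}(X^{>t},Y^{>t})\to0\quad\Longrightarrow\quad X\sim Y.\tag{2}$$

**Lemma 7.** Let $W$ be a standard Gaussian vector in a Euclidean space $H$, or a white noise with $H=L^2([1,\infty);\mathbb R^d)$.

(a) For $h\in H$, $d_{TV}(W+h,W)\le\|h\|$.

(b) Let $L:\mathbb R^d\to H$ be linear, and let $U,U'$ be random vectors independent of $W$. Then $d_{TV}(W+LU,W+LU')$ is at most
$$C_d\Big(\|L\|\,|\mathbb EU-\mathbb EU'|+\|L\|^2\|\mathbb EUU^\top-\mathbb EU'U'^\top\|+\|L\|^3\,\mathbb E(|U|^3+|U'|^3)\Big).$$

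(c) In finite dimensions, $d_{TV}(\mathcal N(0,I+S),\mathcal N(0,I))\le2\|S\|_{HS}$. Consequently, if $V$ is a centred finite-dimensional Gaussian vector in $H$ with covariance $S$, independent of $W$, then $d_{TV}(W+V,W)\le2\|S\|_{HS}$.

*Proof.* For measurable $0\le F\le1$ let $\phi(h)=\mathbb EF(W+h)$. The Cameron–Martin formula gives
$$\phi(h+tv)=\mathbb E\big[F(W+h)\,e^{t\langle W,v\rangle-t^2\|v\|^2/2}\big].$$
So the $r$th derivative of $\phi$ in direction $v$ is bounded by $\sqrt{r!}\,\|v\|^r$. The case $r=1$ gives (a). Taylor's formula for $u\mapsto\phi(Lu)$ gives (b).

For (c) we may assume $\|S\|_{HS}\le1/2$. If $s_i$ are the eigenvalues of $S$, the relative entropy is $\frac12\sum(s_i-\log(1+s_i))\le\frac12\sum s_i^2$. Now apply Pinsker's inequality. ∎

Finally, let $e_0,e_1,\dots$ be the orthonormal Legendre polynomials on an interval $J$ with $|J|\ge1$. We use the classical bounds
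$$e_r^2\le2r+1\ \text{ on }J,\qquad \|e_r\|_{C^1(J)}\le C(r+1)^3,\qquad e_r^2\le \frac C{|J|}\ \text{ on the middle half of }J.\tag{3}$$
The last is Bernstein's inequality [Sz, Theorem 7.3.3]. The kernel $K(x,y)=\sum_{r\le m}e_r(x)e_r(y)$ satisfies $\int_JK(x,y)P(y)\,dy=P(x)$ whenever $\deg P\le m$.

## 3. The bounded part

**Proposition 8.** Let $(b_n)$ be i.i.d. Bernoulli variables with mean $p>0$. Let $\omega$ be a random element of a Polish space that determines $(b_n)$. Let $(\xi_n)$ be i.i.d., bounded, centred and independent of $\omega$, with $A=p\,\mathbb E\xi_1\xi_1^\top$ invertible. Then, on an extension of the probability space, there is a white noise $W$ **independent of $\omega$** such that
$$\sum_{n\ge3}n^{-1/2}b_n\xi_n\,\delta_{\log n}\equiv A^{1/2}W\quad\text{a.s.}$$

*Proof.* Multiplying by $A^{-1/2}$, we may assume $A=I$. For $j\ge1$ let
$$m_j=\lceil j/100\rceil,\qquad N_j=\{n:j\le\log n<j+1\}.$$
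Let $H_j\subset L^2$ be the space of $\mathbb R^d$-valued polynomials of degree at most $m_j$ on $[j,j+1)$, extended by zero. Let $K_j$ be the corresponding Legendre kernel and $\gamma_j$ the standard Gaussian law on $H_j$. Define
$$S_j=\sum_{n\in N_j}n^{-1/2}b_n\xi_n\,K_j(\log n,\cdot)\in H_j.$$
Let $g_j\in H_j$ be centred Gaussian vectors with covariance $e^{-j/4}I$, independent of each other and of everything else.

*Step 1: $S_j+g_j$ is nearly standard Gaussian.* Condition on $\omega$. Replace the $\xi_n$ in $S_j$, one at a time, by Gaussian vectors with the same mean and covariance. Apply Lemma 7(b) with the standard Gaussian vector $e^{j/8}g_j$. By (3), each replacement has $\|L\|\le Cj\,e^{j/8-j/2}$. There are $O(e^j)$ replacements, so the total cost in total variation is $O(j^3e^{-j/8})$.

The resulting Gaussian vector has covariance $(\Omega_j+e^{-j/4}I)\otimes I_d$, where
$$\Omega_j(r,r')=\sum_{n\in N_j}\frac{b_n}{pn}\,e_r(\log n)\,e_{r'}(\log n),\qquad 0\le r,r'\le m_j.$$
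The mean of this entry is a Riemann sum, equal to $\mathbf 1_{\{r=r'\}}+O(j^Ce^{-j})$ by (3). Its variance is $O(j^Ce^{-j})$. Let $\tau_j(\omega)$ be the total variation distance between $\gamma_j$ and the conditional law of $S_j+g_j$. Lemma 7(c) now gives
$$\mathbb E\tau_j\le Cj^Ce^{-j/8}.\tag{4}$$

*Step 2: cancel $g_j$ on the next interval.* Put $h_1=0$. Let $h_{j+1}\in H_{j+1}$ be the unique polynomial of degree at most $m_j$ on $[j+1,j+2)$ such that
$$\int Ph_{j+1}=\int Pg_j\quad\text{for all polynomials $P$ with }\deg P\le m_j.\tag{5}$$
For $\deg P\le m$, the extremal property of Chebyshev polynomials and (3) give
$$\sup_{[j,j+1]}|P|\le(3+\sqrt8)^m\sup_{[j+1,j+2]}|P|\le6^m(m+1)\|P\|_{L^2[j+1,j+2]}.$$
By duality, $\|h_{j+1}\|\le6^{m_j}(m_j+1)\|g_j\|$. Since $1/8-(\log6)/100>1/10$,
$$\mathbb E\|h_{j+1}\|\le Ce^{-j/10}.\tag{6}$$

*Step 3: couple.* Put $V_j=S_j+g_j-h_j$. Condition on $\omega$ and on $(S_i,g_i)_{i<j}$. Then $h_j$ is fixed, and the law of $V_j$ is within $\tau_j+\|h_j\|$ of $\gamma_j$, by Lemma 7(a).

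Let $(V'_j)$ have law $\bigotimes_j\gamma_j$ and be independent of $\omega$. Comparing one coordinate at a time, and using (4) and (6), we get
$$d_{TV}\big((\omega,V_j)_{j\ge J},\,(\omega,V'_j)_{j\ge J}\big)\le\sum_{j\ge J}\mathbb E(\tau_j+\|h_j\|)\to0.$$
Apply Lemma 6 to these two sequences of pairs. Eventual equality forces the two copies of $\omega$ to coincide. So, on an extension of the original space, we can realize $(V'_j)$, independent of $\omega$, with $V'_j=V_j$ for all large $j$.

Using fresh independent randomness, complete $(V'_j)$ to a white noise $W$ whose projection on $H_j$ is $V'_j$ for every $j$. Then $W$ is independent of $\omega$.

*Step 4: the difference is entire.* For $f\in C^1[j,j+2]$ define
$$\Lambda_j(f)=\sum_{n\in N_j}n^{-1/2}b_n\xi_nf(\log n)-\int_j^{j+1}f\,dW+\int f\,(h_{j+1}-h_j).$$
Almost surely $\|\Lambda_j\|=O(e^j)$. If $\deg P\le m_j$, then (5) gives
$$\Lambda_j(P)=\int P\,(S_j-V'_j+g_j-h_j)=\int P\,(V_j-V'_j),$$
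which is zero for large $j$. Lemma 5, with $c_j=j+1$ and $\ell_j=1$, shows that $\sum_j\Lambda_j(f_{\alpha,z})$ is entire. For large $\operatorname{Re}z$ the $h$-terms telescope to zero, and the sum is the difference of the two transforms in the statement. ∎

## 4. The remainder and the proof of Theorem 1

### A smoothing operator

For $k\ge2$ put
$$a_k=2^k\log2,\qquad I_k=[a_k,2a_k),\qquad J_k=[a_k/2,\,5a_k/2].$$
Then $I_k$ is the middle half of $J_k$. Each interval $[\log n,\log(n+1))$ with $n\ge16$ lies in a single $I_k$.

Choose integers $1\le T_k\le k$ with $T_k\to\infty$. Given any summable sequence $w_k\ge0$, we can make $T_k$ grow so slowly that $\sum_kT_k^2w_k<\infty$.

Let $\Pi_k$ be the orthogonal projection onto polynomials of degree at most $2^kT_k$ on $J_k$, and let $K_k$ now denote its kernel. For $x\in I_k$ let $\kappa_x=K_k(x,\cdot)\mathbf 1_{J_k}$. This function is supported in $[1,5x/2]$. By (3), for $x,x'\in I_k$,
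$$\|\kappa_x\|^2=K_k(x,x)\le CT_k,\qquad \|\kappa_x-\kappa_{x'}\|\le Cx^C|x-x'|.\tag{7}$$
For a path $X$ define the density $\Pi X=\sum_{k\ge2}\int_{I_k}\kappa_x\,dX(x)$. This is a locally finite sum with at most exponential growth. We claim that
$$X\equiv\Pi X.\tag{8}$$
Indeed, the map
$$\Lambda_k(f)=\int_{I_k}\big(f-\Pi_kf\big)\,dX$$
vanishes on polynomials of degree at most $2^kT_k$. By (3) and integration by parts, its norm on $C^1(J_k)$ is $O(e^{Ca_k})$. Since $T_k\to\infty$, Lemma 5 applies with $c_k=3a_k/2$ and $\ell_k=a_k$. This proves (8).

The essential point is that (8) holds even when $\|\kappa_x\|$ grows arbitrarily slowly. This is why two moments suffice.

**Proposition 9.** Let $\chi,\chi_1,\chi_2,\dots$ be i.i.d., centred and square-integrable. Let $W$ be an independent white noise, and let $A$ be positive definite. Then
$$A^{1/2}W+X_\chi\sim M_{A+\Sigma_\chi}.$$

*Proof.* Let $M$ be a copy of $M_{\Sigma_\chi}$ independent of everything else. For $n\ge16$ put
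$$U_n=n^{-1/2}\chi_n\mathbf 1_{\{|\chi_n|^2\le n\}},\qquad U'_n=M(\log(n+1))-M(\log n),$$
$$u_n=|\mathbb EU_n|+\|\mathbb EU_nU_n^\top-\mathbb EU'_nU_n'^\top\|+\mathbb E|U_n|^3+\mathbb E|U'_n|^3.$$
We first check that $\sum u_n<\infty$. Since $\chi$ is centred,
$$\sum_n|\mathbb EU_n|\le\mathbb E\Big[|\chi|\sum_{n<|\chi|^2}n^{-1/2}\Big]\le2\,\mathbb E|\chi|^2.$$
Next,
$$\sum_n\mathbb E|U_n|^3\le\mathbb E\Big[|\chi|^3\sum_{n\ge|\chi|^2\vee1}n^{-3/2}\Big]\le C\,\mathbb E|\chi|^2,$$
and $\mathbb E|U'_n|^3=O(n^{-3/2})$. The two second-moment matrices are $\Sigma_\chi(\log n)/n$ and $\int_{\log n}^{\log(n+1)}\Sigma_\chi(y)\,dy$. Since $\Sigma_\chi$ is bounded and nondecreasing, they differ in norm by at most
$$Cn^{-2}+\operatorname{tr}\Sigma_\chi(\log(n+1))-\operatorname{tr}\Sigma_\chi(\log n),$$
which is summable.

Choose $(T_k)$ with $\sum_kT_k^2\sum_{\log n\in I_k}u_n<\infty$, and define
$$X_1=A^{1/2}W+\sum_nU_n\kappa_{\log n},\qquad X_2=A^{1/2}W+\sum_nU'_n\kappa_{\log n},\qquad X_3=A^{1/2}W+\Pi M.$$
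By Borel–Cantelli, $|\chi_n|^2\le n$ for all large $n$. Hence (8) gives $A^{1/2}W+X_\chi\equiv X_1$.

Only indices with $\log n\ge2t/5$ affect the increments after time $t$. On a bounded interval $[t,t']$ only finitely many of them matter. Replace these $U_n$ by $U'_n$ one at a time, using Lemma 7(b) and (7), and let $t'\to\infty$. This gives
$$d_{TV}(X_1^{>t},X_2^{>t})\le C\sum_kT_k^{3/2}\sum_{\substack{\log n\in I_k\\ \log n\ge2t/5}}u_n\to0.$$

Next, $X_3-X_2=\sum_nR_n$, where
$$R_n=\int_{\log n}^{\log(n+1)}(\kappa_x-\kappa_{\log n})\,dM(x).$$
The Itô isometry and (7) give $\mathbb E\|R_n\|\le C(\log n)^Cn^{-3/2}$. Conditioning on $M$ and using Lemma 7(a),
$$d_{TV}(X_2^{>t},X_3^{>t})\le C\sum_{\log n\ge2t/5}\mathbb E\|R_n\|\to0.$$
By (2), $X_1\sim X_2\sim X_3$. Finally, (8) gives $X_3\equiv A^{1/2}W+M$, which has the law of $M_{A+\Sigma_\chi}$. ∎

### Proof of Theorem 1

Restricting to the range of $\Sigma$, we may assume that $\Sigma$ is invertible. For large $R$ put
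$$C_R=\mathbb E\eta\eta^\top\mathbf 1_{\{|\eta|\le R\}},\qquad v_R=C_R^{-1}\,\mathbb E\eta\mathbf 1_{\{|\eta|\le R\}}.$$
Since $\eta$ is centred, $R|v_R|\le\|C_R^{-1}\|\,\mathbb E|\eta|^2\mathbf 1_{\{|\eta|>R\}}\to0$. Fix $R$ with $R|v_R|\le1/2$, and let
$$q(x)=\tfrac12\big(1-\langle v_R,x\rangle\big)\mathbf 1_{\{|x|\le R\}}.$$
Then $1/4\le q\le3/4$ on the ball, $\mathbb E\eta q(\eta)=0$, and $A=\mathbb E\eta\eta^\top q(\eta)$ is positive definite.

Let $\mu$ be the law of $\eta$ and $p=\mathbb Eq(\eta)$. Take independent variables $b_n,\xi_n,\zeta_n$ with laws Bernoulli$(p)$, $q\mu/p$ and $(1-q)\mu/(1-p)$. We may assume
$$\eta_n=b_n\xi_n+\chi_n,\qquad\chi_n=(1-b_n)\zeta_n.$$
Both $\xi_n$ and $\chi_n$ are centred, and $\xi_n$ is bounded.

Proposition 8, with $\omega=(b_n,\zeta_n)_n$, gives $X_\eta\equiv A^{1/2}W+X_\chi$ with $W$ independent of $(\chi_n)$. Proposition 9 then gives $X_\eta\sim M_{A+\Sigma_\chi}$. Since $A+\Sigma_\chi(y)=\Sigma_\eta(y)$ whenever $e^y\ge R^2$, we conclude that $X_\eta\sim M_{\Sigma_\eta}$. ∎

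## 5. Proof of Theorem 2

By Theorem 1 and gluing, it suffices to prove the following proposition. For part (b), take $Q=\Sigma_\eta$ and $Q'=\Sigma$, and note that $\operatorname{tr}(\Sigma-\Sigma_\eta(y))=\mathbb E|\eta|^2\mathbf 1_{\{|\eta|>e^{y/2}\}}$.

**Proposition 10.** Let $Q,Q'$ be bounded, nondecreasing, positive semidefinite matrix functions. If $\int_1^\infty\|Q-Q'\|^2<\infty$, then $M_Q\sim M_{Q'}$. Otherwise, for each real $\alpha$ and in every coupling, $\widehat M_Q(\alpha,\cdot)-\widehat M_{Q'}(\alpha,\cdot)$ is almost surely singular at $0$.

*Proof when the integral converges.* The two functions have the same limit at infinity. Restrict to the range of this limit. After changing $Q,Q'$ on a bounded interval and rescaling, we may assume $Q,Q'\ge I$.

The function $Q+\|Q-Q'\|I$ exceeds each of $Q,Q'$ by a bounded, square-integrable, positive semidefinite function. So it suffices to show $M_{Q+N}\sim M_Q$ for such a function $N$. Removing an independent copy of $M_{Q-I}$ reduces this to $W+M_N\sim W$, with $W$ independent of $M_N$.

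Choose $(T_k)$ with $\sum_kT_k\int_{I_k}\|N\|^2<\infty$. The density $\Pi M_N$ is a sum of independent finite-dimensional Gaussian vectors. Their covariance operators are $S_k=\Pi_kN\mathbf 1_{I_k}\Pi_k$, and by (7)
$$\|S_k\|_{HS}^2\le\|N\mathbf 1_{I_k}\Pi_k\|_{HS}^2=\int_{I_k}\|N(x)\|_{HS}^2K_k(x,x)\,dx\le CT_k\int_{I_k}\|N\|^2.$$
The intervals $J_k$ and $J_l$ are disjoint when $|k-l|\ge3$. So every finite sum satisfies $\|\sum S_k\|_{HS}^2\le3\sum\|S_k\|_{HS}^2$. Lemma 7(c) therefore gives $d_{TV}((W+\Pi M_N)^{>t},W^{>t})\to0$. Now use (2) and (8).

*Proof when the integral diverges.* By polarization there is a vector $v$ with $v^\top(Q-Q')v\notin L^2$. Projecting on $v$, we may assume $d=1$. Then $g=Q-Q'$ is bounded, has bounded variation, and is not in $L^2$.

Write $M,M'$ for the coupled paths and $F(z)=\widehat M(\alpha,z)-\widehat M'(\alpha,z)$. Suppose that, for some $r>0$, $F$ continues analytically to $|z|<2r$ on an event $E$ of positive probability.

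Take a real even $\varphi\in C_c^\infty(-r,r)$ such that $\phi(y)=\int\varphi(t)e^{-ity}dt$ satisfies $\int\phi^2=1$. For $k\ge1$ define
$$X_k=\int_1^\infty\phi(y-k)\,(y/k)^\alpha\,dM(y),$$
and define $X'_k$ in the same way from $M'$. Insert a factor $e^{-sy}$ and let $s\downarrow0$; this is justified pathwise by integration by parts. On $E$ we obtain
$$X_k-X'_k=k^{-\alpha}\int\varphi(t)e^{itk}F(it)\,dt=O(k^{-3}),\tag{9}$$
because $\varphi(t)F(it)$ is smooth and compactly supported.

For $y,k\ge1$, both $y/k$ and $k/y$ are at most $1+|y-k|$. Since $\phi$ is a Schwartz function,
$$|\mathbb EX_kX_l|+|\mathbb EX'_kX'_l|\le C(1+|k-l|)^{-2}.\tag{10}$$
For the same reason, the bounded sequence $w_k=\mathbb EX_k^2-\mathbb EX_k'^2$ satisfies
$$w_k=g(k)+O(1/k)+O\Big(\int_1^\infty\phi(y-k)^2\,|g(y)-g(k)|\,dy\Big).$$
Because $g$ has bounded variation, the last term is summable in $k$, and $\sum g(k)^2=\infty$. Hence $b_n:=\sum_{k\le n}w_k^2\to\infty$.

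The sum $\Theta_n=\sum_{k\le n}w_k(X_k^2-X_k'^2)$ has mean $b_n$. Each of the sequences $(X_k)$ and $(X'_k)$ is Gaussian, so (10) gives
$$\operatorname{Var}\Theta_n\le2\operatorname{Var}\sum_{k\le n}w_kX_k^2+2\operatorname{Var}\sum_{k\le n}w_kX_k'^2\le Cb_n,$$
whatever the coupling. Thus $\Theta_n\to\infty$ in probability. But $|X_k|+|X'_k|=O(k)$ almost surely, so (9) shows that $\Theta_n$ converges on $E$. This is a contradiction. ∎

## 6. Proof of Theorem 3

Use the coupling of Theorem 1. Put $\Phi(w)=2^\beta\Gamma(2\beta)^{-1/2}\exp(\beta w-e^w)$ and
$$Z(t)=\int_0^\infty y^{-1/2}\,\Phi(\log y-t)\,dB(y).$$
This is a smooth stationary Gaussian process with covariance $r(t)=\cosh(t/2)^{-2\beta}$.

We use two known results on centred stationary Gaussian processes.

- If $r(t)=1-ct^2+o(t^2)$ at $0$ with $c>0$, and $r(t)=O(t^{-\gamma})$ at infinity with $\gamma>0$, then the process satisfies the integral test in (a) [QW].
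- If $r$ is a nonzero Schwartz function, then the number of zeros in $[0,t]$, centred and divided by $\sqrt t$, converges in law to a nondegenerate normal variable [AL]. Results of this type go back to Cuzick.

Both apply to $Z$.

### Comparison with $Z$

For large integers $k$ put
$$\varepsilon_k=e^{-\beta k/2}+\sum_{i\ge1}e^{-\beta i}\big(\sigma_\eta(e^{k+i})-\sigma_\eta(e^{k-i})\big).$$
Since $\sigma_\eta$ is nondecreasing and bounded by $\sigma$, the $i$th difference has sum at most $2i\sigma$ over $k$. Therefore $\sum_k\varepsilon_k<\infty$.

On $[k,k+1]$ let $Y_k(t)=Y(t)\,\sigma_\eta(e^t)/\sigma_\eta(e^k)$. By Theorem 1, $Y_k=Z+\Delta_k+\rho_k$, where $\|\rho_k\|_{C^1}=O(e^{-\beta k})$ almost surely and
$$\Delta_k(t)=\int_0^\infty y^{-1/2}\,\Phi(\log y-t)\Big(\frac{\sigma_\eta(y)}{\sigma_\eta(e^k)}-1\Big)dB(y).$$
Here and below, norms are taken on $[k,k+1]$. Every derivative of $\Phi$ is $O(e^{-\beta|w|})$. So for $j=0,1,2$,
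$$\mathbb E\Delta_k^{(j)}(t)^2\le C\int e^{-2\beta|w|}\big(\sigma_\eta(e^{k+w})-\sigma_\eta(e^k)\big)^2dw\le C\varepsilon_k^2.$$
Put $\Xi_k=1+\|Z\|_{C^2}+\varepsilon_k^{-1}\|\Delta_k\|_{C^1}$. Sobolev's inequality gives $\sup_k\mathbb E\Xi_k^2<\infty$. Almost surely, for large $k$,
$$\|Y_k-Z\|_{C^1}\le\varepsilon_k\Xi_k.\tag{11}$$

### Part (a)

On $[k,k+1]$ we have $Y=(1+O(\varepsilon_k))Y_k$. So (11) gives $\big|Y|Y|-Z|Z|\big|\le C\varepsilon_k\Xi_k^2$ there. The right side has summable expectation. Hence
$$Y(t)|Y(t)|-Z(t)|Z(t)|\to0\quad\text{a.s.}$$
Now apply the test for $Z$ to the functions $\sqrt{\psi^2\pm1}$.

### Part (b)

Let $\widetilde Y$ be the process normalized by $\sigma$. Then $\widetilde Y|\widetilde Y|=(1-q)Y|Y|$, where $q(t)=1-\sigma_\eta(e^t)^2/\sigma^2$ is nonincreasing. The stated condition is equivalent to $q(t)=O(1/\log t)$.

Suppose it holds. By (a), applied to $\pm\eta$, we have $Y(t)^2\le3\log t$ eventually. So $\widetilde Y|\widetilde Y|-Y|Y|$ is eventually bounded by a deterministic constant, and the test transfers to $\widetilde Y$.

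Suppose it fails. Choose $t_n\ge2t_{n-1}$ with $q(t_n)\log t_n\ge n$, and let $\psi^2=2\log t_n$ on $(t_{n-1},t_n]$. The integral for $\psi$ diverges. On this interval, $\widetilde Y>\psi$ forces $Y>\psi_1$, where $\psi_1^2=2\log t_n+2n$. The integral for $\psi_1$ is at most $\sum e^{-n}$. By (a), $\widetilde Y\le\psi$ eventually, so the test fails for $\widetilde Y$.

### Part (c)

Fix $t\in[k,k+1]$. Let $U$ be $Z(t)$ or $(Z(t),Z'(t))$, and let $j\in\{1,2\}$ be its dimension. Its law is nondegenerate and does not depend on $t$. We claim that, for small $a$,
$$\mathbb P(|U|\le a\,\Xi_k)\le Ca^j.\tag{12}$$
Consider the Gaussian element $\mathbf X=(Z,\Delta_k/\varepsilon_k)$ of $C^2\times C^1$, and write $\mathbf X=\mathbf X^\perp+\mathbb E[\mathbf X\mid U]$. Then $\mathbf X^\perp$ is independent of $U$, $\mathbb E\|\mathbf X^\perp\|^2\le C$, and $\|\mathbb E[\mathbf X\mid U]\|\le C|U|$. For small $a$, the event in (12) therefore implies $|U|\le2a(1+\|\mathbf X^\perp\|)$. Since $U$ has a bounded density, (12) follows.

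Call $k$ *bad* if either of the following holds:

- $|Z|\le\varepsilon_k\Xi_k$ at an endpoint of $[k,k+1]$;
- $\max(|Z|,|Z'|)\le\varepsilon_k\Xi_k$ at some point of $[k,k+1]$.

In the second case, $\max(|Z|,|Z'|)\le2\varepsilon_k\Xi_k$ at some point of a fixed grid with $O(1/\varepsilon_k)$ points. By (12), $\mathbb P(k\text{ is bad})\le C\varepsilon_k$. So almost surely only finitely many $k$ are bad.

Suppose $k$ is not bad and (11) holds. Then each function $Z+\theta(Y_k-Z)$, $0\le\theta\le1$, has only simple zeros in $[k,k+1]$ and none at the endpoints. Its number of zeros is therefore constant in $\theta$.

Let $N_Z(t)$ count the zeros of $Z$ in $[0,t]$. We have shown that $N(k)-N_Z(k)$ is almost surely constant for large integers $k$. Rice's formula gives
$$\mathbb EN_Z(t)=\frac t\pi\sqrt{-r''(0)}=\frac t\pi\sqrt{\beta/2}=\lambda t.$$
The process $Z$ is ergodic because $r(t)\to0$, so $N_Z(k)/k\to\lambda$ almost surely. The central limit theorem for $N_Z$ was quoted above. Both statements pass to $N(k)$, and then to $N(t)$ by monotonicity. ∎

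## 7. Proof of Theorem 4

Use the coupling of Theorem 1 and put
$$L(t)=\int_1^{e^t}y^{-1/2}\sigma_\eta(y)\,dB(y).$$
This is a Brownian motion run with the continuous deterministic clock $\int_0^t\sigma_\eta(e^u)^2du\sim\sigma^2t$. Chung's law for Brownian motion gives
$$\liminf_{t\to\infty}\sqrt{\frac{\log\log t}{t}}\;\sup_{u\le t}|L(u)|=\frac{\pi\sigma}{\sqrt8}\quad\text{a.s.}$$
It therefore suffices to prove $F(e^{-t})-L(t)=O(t^{1/4})$ almost surely.

*The series $D_{-1/2}$.* For $t\in[k,k+1]$, the Gaussian variable $G_{-1/2}(e^{-t})-L(k)$ and its $t$-derivative have variances at most
$$\sigma^2\int_0^\infty\big(e^{-ye^{-t}}-\mathbf 1_{\{y\le e^k\}}\big)^2\frac{dy}y\le C\qquad\text{and}\qquad\sigma^2\int_0^\infty ue^{-2u}du\le C.$$
Also, $L(t)-L(k)$ is a Gaussian martingale with variance at most $\sigma^2$. Hence $\sup_{[k,k+1]}|G_{-1/2}(e^{-t})-L(t)|$ has eighth moment bounded uniformly in $k$. By Borel–Cantelli it is $O(k^{1/4})$. Theorem 1 now settles the case $F=D_{-1/2}$.

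*The prime series.* As in [Z], we compare it with $D_{-1/2}$. We show that the difference is almost surely bounded on $(0,1]$. Up to finitely many terms, it equals
$$\sum_{n\ge3}\eta_n\big(p_n^{-1/2}-(n\log n)^{-1/2}\big)p_n^{-s}+H(s),\qquad H(s)=\sum_{n\ge3}\frac{\eta_n\,(p_n^{-s}-n^{-s})}{\sqrt{n\log n}}.$$
We have $p_n=n\log n\,(1+O(\log\log n/\log n))$. So at $s=0$ the first series has summable variances and converges almost surely. By Abel summation it is bounded for $s\ge0$.

For the second series, use $|\partial_y(ye^{-sy})|\le Ce^{-sy/2}$ and $\log p_n-\log n=O(\log\log n)$. These give
$$\mathbb EH'(s)^2\le C\sum_{n\ge3}\frac{(\log\log n)^2}{n^{1+s}\log n}\le C\log^3(2/s).$$
Thus $\mathbb E\int_0^1|H'(s)|\,ds<\infty$, and $H$ is almost surely bounded on $(0,1]$. ∎
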